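\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\mb}{\mathbf}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Conventions}
\newtheorem{example}[thm]{Example}
\newtheorem{Defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The cost of coherence]{The cost of coherence for bimonoidal categories with general groups of equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{action operad, bimonoidal category, coherence, proof complexity}

\begin{abstract}
The coherence theorems for bimonoidal categories guarantee that certain diagrams can be pasted together from the axioms. We prove that there is no polynomial bound on the size of these pastings. For bimonoidal and braided bimonoidal categories we construct commutative diagrams, of size polynomial in $n$, all of whose derivations have size $2^{\Omega(n)}$. For symmetric bimonoidal categories we obtain the bound $n^{\Omega(\log n)}$, and the bound $2^{\Omega(n)}$ once diagrams may mention two arbitrary automorphisms. These bounds are unconditional and hold for every choice of axioms of bounded length. A superpolynomial bound holds whenever the multiplication is governed by a finitely generated action operad which is trivial in arity zero.
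\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Coherence theorems, beginning with those of Mac Lane \cite{maclane}, say that a short list of axioms implies the commutativity of a large class of diagrams. The case of two monoidal structures, one distributing over the other, was treated by Laplaza \cite{lap1, lap2}. Such bimonoidal categories, and their strict versions the bipermutative categories, are the input for multiplicative infinite loop space theory \cite{may}. Blass and Gurevich \cite{bg} introduced a braided version, and complete proofs of coherence in the plain, symmetric and braided cases are given by Yau in the first two volumes of \cite{jy}.

For monoidal and symmetric monoidal categories, the usual proofs of coherence amount to rebracketing and sorting. The proofs for bimonoidal categories start by multiplying out every object, and this can enlarge a diagram exponentially. It is natural to ask whether a better proof, or a better list of axioms, could avoid the expansion and derive each commutative diagram at a cost polynomial in its size. We show that this is impossible.

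To treat the different kinds of multiplication together, we use action operads as presented by Corner and Gurski \cite{cg1, cg2}; the notion goes back to Wahl and to Zhang, as explained there. An action operad $\mb{G}$ specifies the groups $G(r)$ which act on $r$-fold products. The addition is always symmetric. We construct commutative diagrams $D_n$ of size polynomial in $n$, and Theorem \ref{main} gives the following lower bounds for the size of any derivation of $D_n$.
\begin{center}
\begin{tabular}{c|c|c}
Groups $\mb{G}$ & Multiplication & Lower bound \\ \hline
Trivial groups & Monoidal & $2^{\Omega(n)}$ \\
Braid groups & Braided & $2^{\Omega(n)}$ \\
Ribbon braid groups & Balanced & $2^{\Omega(n)}$ \\
Symmetric groups & Symmetric & $n^{\Omega(\log n)}$ \\
Cactus groups & Coboundary & $n^{\Omega(\log n)}$
\end{tabular}
\end{center}
The bounds persist if \emph{every} commutative diagram with at most $k$ edges is adopted as an axiom, for any fixed $k$. In the symmetric case we do not reach an exponential bound for diagrams made of structure maps alone, but we do reach one if two arbitrary automorphisms may also appear (Corollary \ref{autos}).

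Here is the idea in the symmetric case. Multiplying out $\bigotimes_{i,j}(x_{ij,0} \oplus x_{ij,1})$ gives one summand for each $n \times n$ matrix of zeros and ones. A short composite of structure maps splits off the matrices with a single $1$ in each row, and after transposing the factors we can do the same for columns. Use these two splittings to control two commuting symmetries. The controlled symmetries commute as well. We show that any derivation of this fact can be converted into a multilinear formula for the permanent over $\F_2$, and Raz \cite{raz} proved that such formulas are large.

We know of no earlier superpolynomial lower bound for these coherence theorems. Bimonoidal categories encode reversible Boolean circuits \cite{js}, so one would expect a bound conditional on $\mathrm{NP} \neq \mathrm{coNP}$; ours need no hypothesis. The closest quantitative results concern Thompson's groups $F$ and $V$, which describe associativity and commutativity \cite{dehornoy} and have polynomial Dehn functions \cite{guba, lorrain}. One dimension lower, Hrube\v{s} and Tzameret \cite{ht} study the length of proofs that two expressions define the same polynomial.

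Several of our tools are borrowed. Bounding the area of a loop by means of a central extension is a standard method in group theory \cite{bms}. The diagrams in Section \ref{plain} are programs over a finite group in the sense of Barrington \cite{barrington}, and the rank argument there is modelled on that of Nisan \cite{nisan}. The description of the permanent by rows and columns is well known, see \cite{ajs}. Discrepancy over all balanced partitions was applied to formulas by Raz and Yehudayoff \cite{ry}. Our contribution is to apply a central extension separately to each of exponentially many monomials, and to prove that the function of the monomial obtained from a single axiom is always simple.

Section \ref{defs} defines derivations and states the main theorem. Section \ref{inv} constructs the invariant. Section \ref{plain} treats multiplications which cannot reorder their factors, using the additive symmetry and a double cover of $\Sigma_4$. Section \ref{sym} treats all the other cases, using the groups $G(r)$ and a Heisenberg group. The theorem of Raz is the only substantial outside result on which the lower bounds depend, and the exponential bounds do not use it.

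\section{Diagrams and derivations}\label{defs}

In this section we set up the formal language in which the theorem is stated. Distributivity maps are invertible throughout, so our bimonoidal categories are \emph{tight} in the terminology of \cite{jy}.

\begin{conv}
The following notation is fixed for the whole paper.
\begin{itemize}
\item $\mb{G}$ is an action operad \cite[Section 1]{cg1}. Thus we have groups $G(r)$ forming an operad of sets with composition $\mu$, and homomorphisms $\pi \colon G(r) \to \Sigma_r$ forming an operad map, such that
\begin{equation}\label{aop}
\mu(g; f_1, \ldots, f_r)\,\mu(g'; f_1', \ldots, f_r') = \mu(gg'; f_{\pi(g')(1)}f_1', \ldots, f_{\pi(g')(r)}f_r').
\end{equation}
We assume that $G(0)$ is trivial.
\item The identity of $G(r)$ is written $e_r$ or $e$. Operadic composites of identities are identities. The block sum $g + h = \mu(e_2; g, h)$ is associative, has unit $e_0$, and is a homomorphism in the pair $(g,h)$.
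\item A \emph{word} is a finite list of variables, taken from a fixed infinite set. An \emph{arrow} $a_1 \cdots a_r \to b_1 \cdots b_r$ between words is an element $g \in G(r)$ with $b_{\pi(g)(i)} = a_i$ for all $i$. Arrows compose by multiplication.
\end{itemize}
\end{conv}

\begin{Defi}
An \emph{expression} $F$ is a finite planar binary tree whose internal nodes are labelled $\oplus$ or $\otimes$ and whose leaves are labelled by variables, $0$ or $1$. Its \emph{size} $|F|$ is its number of nodes.

A \emph{monomial} of $F$ is a subtree $t$ which contains the root, both children of each of its $\otimes$-nodes, exactly one child of each of its $\oplus$-nodes, and no leaf labelled $0$. The \emph{word} of $t$ is the list of variables at its leaves, read from left to right.
\end{Defi}

The monomials of $F$ are the summands obtained by multiplying it out. Different monomials may have the same word.

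\begin{Defi}\label{steps}
Let $S$ be a set of elements of the groups $G(r)$, $r \geq 1$. A \emph{forward step} $s \colon F \to F'$ replaces one subexpression of $F$ according to one of the following rules, whose \emph{arguments} $A, B, C, A_i$ are arbitrary expressions.
\[
\begin{array}{ll}
(A \oplus B) \oplus C \to A \oplus (B \oplus C) & (A \otimes B) \otimes C \to A \otimes (B \otimes C) \\
0 \oplus A \to A, \quad A \oplus 0 \to A & 1 \otimes A \to A, \quad A \otimes 1 \to A \\
A \oplus B \to B \oplus A & 0 \otimes A \to 0, \quad A \otimes 0 \to 0 \\
A \otimes (B \oplus C) \to (A \otimes B) \oplus (A \otimes C) & (B \oplus C) \otimes A \to (B \otimes A) \oplus (C \otimes A)
\end{array}
\]
For each $g \in S \cap G(r)$ there is also the rule
\[
A_1 \otimes \cdots \otimes A_r \to A_{\pi(g)^{-1}(1)} \otimes \cdots \otimes A_{\pi(g)^{-1}(r)},
\]
with products bracketed to the left; its instances are called \emph{$S$-steps}. A \emph{step} is a forward step or the formal inverse of one. A \emph{path} is a composable sequence of steps.
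\end{Defi}

A forward step $s$ induces an evident bijection $\phi_s$ from the monomials of $F$ to those of $F'$. It also induces an arrow from the word of $t$ to the word of $\phi_s(t)$. This arrow is the identity unless $s$ is an $S$-step and $t$ contains the root of the replaced subexpression, in which case it is
\begin{equation}\label{cable}
e_i + \mu(g; e_{k_1}, \ldots, e_{k_r}) + e_j.
\end{equation}
Here $k_l$ is the number of letters of the word coming from $A_l$, while $i$ and $j$ count the letters before and after these. The bijection together with the arrows is the \emph{value} of $s$. By inverting and composing, we obtain the value of any path.

We say that $S$ \emph{generates} $\mb{G}$ if each $g \in G(r)$, $r \geq 1$, is the value of a path between two left-bracketed products of $r$ distinct variables. From now on $\mb{G}$ is finitely generated and $S$ is a finite generating set.

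\begin{example}
For the trivial groups we take $S = \emptyset$. For the symmetric, braid and cactus groups we take the generator of $G(2)$, and for the ribbon braid groups we take the crossing together with the twist in $G(1)$; see \cite{cg2}. The steps are then the usual structure maps, added to and multiplied by identities.
\end{example}

\begin{Defi}
A \emph{diagram} is a closed path. It is \emph{commutative} if its value is the identity. The \emph{size} $|D|$ of a path $D$ is the sum of the sizes of the expressions along it.

A \emph{$k$-cell} is a commutative diagram with at most $k$ steps. A \emph{$k$-derivation} of a diagram $D$ is an equation
\[
D = \prod_{i} \rho_i^{-1} \Delta_i \rho_i
\]
in the free groupoid on the forward steps, where the $\Delta_i$ are $k$-cells and the $\rho_i$ are paths. Its \emph{size} is $\sum_i |\Delta_i|$.
\end{Defi}

Any subdivision of $D$ into $k$-cells gives a $k$-derivation, and so does any proof which repeatedly replaces one side of a $k$-cell by the other. We charge nothing for the paths $\rho_i$, which only strengthens the lower bounds.

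\begin{rem}\label{coherence}
For the trivial, symmetric and braid groups, the value of a path is essentially what Laplaza calls its distortion. His second coherence theorem \cite{lap2} and its analogues \cite[Theorems I.4.5.8, I.4.4.3, II.5.4.4]{jy} say that parallel paths with the same distortion define the same morphism in every tight bimonoidal category of the appropriate kind. They are stated for paths which never reverse a distributivity step. The general case follows on multiplying out each vertex, since each step is then completed to a commuting square by a path between sums of products which uses no distributivity.

Every instance of an axiom, and every naturality or functoriality square for a pair of steps, is a $k$-cell for one fixed $k$. Hence in these three cases every commutative diagram has a $k$-derivation once $k$ is large enough.
\end{rem}

We can now state the main result. We call $\pi$ \emph{trivial} if it is trivial in every arity.

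\begin{thm}\label{main}
Let $\mb{G}$ be a finitely generated action operad with $G(0)$ trivial. There are commutative diagrams $D_n$, of size bounded by a polynomial in $n$, with the following property. For every $k$ there is a $c > 0$ such that, for all large $n$, every $k$-derivation of $D_n$ has size at least
\begin{enumerate}
\item $2^{cn}$, if $\pi$ is trivial;
\item $2^{cn}$, if $\pi$ is not trivial and some $G(m)$ has a nonzero homomorphism to $\Z$;
\item $n^{c \log n}$, in all remaining cases.
\end{enumerate}
\end{thm}

The first part is proved in Section \ref{plain} and the other two in Section \ref{sym}. Constants in $O(\cdot)$ may depend on $\mb{G}$, $S$ and $k$, but never on $n$ or on the expressions involved.

\section{Invariants from central extensions}\label{inv}

This short section attaches to a commutative diagram a function which is additive over derivations. Fix an expression $E$, and consider only those expressions joined to $E$ by a path.

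\begin{Defi}
Let $\Omega$ be a set and $H$ a group. A \emph{labelling} consists of a functor $\lambda_\omega$, for each $\omega \in \Omega$, from the free groupoid on the forward steps to $H$, such that $\lambda_\omega(D) = 1$ for every commutative diagram $D$.
\end{Defi}

\begin{lem}\label{theta}
Suppose given a labelling and a central extension $K \to \widehat{H} \to H$, with $K$ written additively. Then each commutative diagram $D$ can be assigned a function $\Theta_D \colon \Omega \to K$ so that the following hold.
\begin{enumerate}
\item If $D = \prod_i \rho_i^{-1} \Delta_i \rho_i$ with each $\Delta_i$ commutative, then $\Theta_D = \sum_i \Theta_{\Delta_i}$.
\item The element $\Theta_D(\omega)$ depends only on the sequence of labels $\lambda_\omega(s)$ of the steps of $D$ and on which of these steps are forward.
\item If $D = \alpha\beta\alpha^{-1}\beta^{-1}$ for closed paths $\alpha$ and $\beta$, then $\Theta_D(\omega)$ is the commutator of any lifts of $\lambda_\omega(\alpha)$ and $\lambda_\omega(\beta)$ to $\widehat{H}$.
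\end{enumerate}
\end{lem}
\begin{proof}
Choose a set-theoretic section $H \to \widehat{H}$ and apply it to the labels of the forward steps. By freeness this defines functors $\widehat{\lambda}_\omega$ lifting the $\lambda_\omega$. If $D$ is commutative then $\widehat{\lambda}_\omega(D)$ lies in $K$, and we call it $\Theta_D(\omega)$. The second claim holds by construction. The first and third hold because $K$ is central.
\end{proof}

In each of the next two sections we find a small diagram $D$ for which $\Theta_D$ is complicated, and show that $\Theta_\Delta$ is simple for every $k$-cell $\Delta$.

\section{The non-symmetric case}\label{plain}

Throughout this section $\pi$ is trivial, so steps preserve the words of monomials. Put
\[
X = \bigotimes_{i=1}^{n} (x_{i,0} \oplus x_{i,1}), \qquad W = z \oplus z \oplus z \oplus z, \qquad Y = \bigotimes_{i=1}^{n} (y_{i,0} \oplus y_{i,1}),
\]
and let $E = X \otimes (W \otimes Y)$. Let $\Omega = \{0,1\}^n \times \{0,1\}^n$. Each expression joined to $E$ has exactly four monomials with the word
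\[
x_\xi \, z \, y_\eta = x_{1,\xi_1} \cdots x_{n,\xi_n} \, z \, y_{1,\eta_1} \cdots y_{n,\eta_n}
\]
for each $(\xi, \eta) \in \Omega$, and has no other monomials. We regard functions on $\Omega$ as matrices with rows indexed by $\xi$ and columns indexed by $\eta$.

Let $\nu$ be a leaf labelled $z$ in such an expression $F$. At each $\otimes$-node on the route from the root to $\nu$, one child lies off the route. We call the subexpression at that child a \emph{left factor} or a \emph{right factor} of $\nu$, according to its side. Let $L(\nu)$ be the set of ways to choose a monomial in every left factor, and define $R(\nu)$ likewise. The monomials containing $\nu$ are identified with $L(\nu) \times R(\nu)$. The first coordinate supplies the letters $x_\xi$ and the second supplies the letters $y_\eta$.

For each $F$, choose linear orders on its $z$-leaves and on all the sets $L(\nu)$ and $R(\nu)$. Order the monomials of $F$ lexicographically: by $z$-leaf, then by left coordinate, then by right coordinate. The four monomials with word $x_\xi z y_\eta$ are now numbered, and a path permutes them by an element $\lambda_{\xi,\eta} \in \Sigma_4$. This is a labelling.

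Regard $\Sigma_4$ as the rotation group of a cube, and let $\widehat{H}$ be its preimage in $SU(2)$. This is a central extension by $K = \F_2$ in which the normal Klein four-group lifts to the quaternion group. Lemma \ref{theta} gives a matrix $\Theta_D$ over $\F_2$ for each commutative diagram $D$.

\begin{prop}\label{highrank}
There is a commutative diagram $D_n$ based at $E$, of size $O(n^3)$, such that $\Theta_{D_n}$ has rank at least $2^{n-1}$.
\end{prop}
\begin{proof}
Number the summands of $W$ by the chosen order on the $z$-leaves of $E$, and put $\sigma = (123)$ and $\iota = (12)(34)$. Let $\delta$ be a closed path at $E$, of bounded length, which permutes the summands of $W$ by $\iota$.

Define a closed path $\gamma_i$ as follows. Use distributivity to move the sum $x_{i,0} \oplus x_{i,1}$ up to the root. In the summand containing $x_{i,1}$, do the same with $y_{i,0} \oplus y_{i,1}$. In the summand containing both $x_{i,1}$ and $y_{i,1}$, permute the summands of $W$ by $\sigma$. Finally reverse the distributivity steps. This path has $O(n)$ steps through expressions of size $O(n)$, and its label is $\sigma^{\xi_i\eta_i}$.

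Put $\gamma = \gamma_1 \cdots \gamma_n$, and let $D_n$ be the commutator of $\gamma\delta\gamma^{-1}$ and $\delta$. The labels of these two paths are $\sigma^j \iota \sigma^{-j}$ and $\iota$, where $j = \sum_i \xi_i\eta_i$. Both lie in the Klein four-group, and no $S$-steps were used, so $D_n$ is commutative. The two labels are distinct exactly when $3 \nmid j$, and this is exactly when their quaternionic lifts fail to commute. Hence $\Theta_{D_n}(\xi,\eta) = 1$ if and only if $3 \nmid j$.

Let $\zeta \in \F_4$ be a primitive cube root of unity. Since $\zeta + 1 = \zeta^2$, we have
\begin{align*}
\Theta_{D_n}(\xi,\eta) = \zeta^{j} + \zeta^{2j} &= \prod_i (1 + \zeta^2 \xi_i\eta_i) + \prod_i (1 + \zeta \xi_i\eta_i) \\
&= \sum_{3 \nmid |I|} \, \prod_{i \in I} \xi_i \, \prod_{i \in I} \eta_i,
\end{align*}
where $I$ ranges over subsets of $\{1, \ldots, n\}$. The functions $\prod_{i \in I} \xi_i$ are linearly independent, so the rank is the number of $I$ with $3 \nmid |I|$. For each $I \subseteq \{1, \ldots, n-1\}$, at least one of $I$ and $I \cup \{n\}$ has this property.
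\end{proof}

To bound the rank of a cell, we first show that a step treats the two sides of $z$ independently.

\begin{lem}\label{product}
Let $s \colon F \to F'$ be a forward step, and let $\nu$ and $\nu'$ be $z$-leaves of $F$ and $F'$. The monomials $t$ with $\nu \in t$ and $\nu' \in \phi_s(t)$ form a product $L \times R \subseteq L(\nu) \times R(\nu)$. On this set $\phi_s$ is the product of a map $L \to L(\nu')$ and a map $R \to R(\nu')$.
\end{lem}
\begin{proof}
We may assume that the set is not empty, so that $\nu'$ is a copy of $\nu$. Suppose that $\nu$ lies outside the replaced subexpression. That subexpression then lies in a left factor, lies in a right factor, or meets no monomial containing $\nu$. In each case the set is all of $L(\nu) \times R(\nu)$, and $\phi_s$ acts on at most one coordinate.

Suppose instead that $\nu$ lies in an argument of the rule. The rules $0 \otimes A \to 0$ and $A \otimes 0 \to 0$ are excluded, since then no monomial contains $\nu$. The additive rules leave the factors of $\nu$ unchanged, as do the $S$-steps because $\pi$ is trivial. The multiplicative associativity and unit rules only regroup the factors on one side or remove a factor $1$. In a distributivity rule, the factors are unchanged if $\nu$ lies in $B$ or $C$. If $\nu$ lies in $A$, then $B \oplus C$ is a factor of $\nu$, and the choice of $\nu'$ restricts the monomial chosen in that factor to one of its two summands. This is a condition on a single coordinate.
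\end{proof}

\begin{prop}\label{lowrank}
For every $k$-cell $\Delta$, the matrix $\Theta_\Delta$ has rank $O(|\Delta|^{8k})$.
\end{prop}
\begin{proof}
Call a subset of $\Omega$ a \emph{rectangle} if it is the product of a set of rows and a set of columns. Let $s$ be a forward step such that $s$ or $s^{-1}$ occurs in $\Delta$. We claim that $\Omega$ can be partitioned into $O(|\Delta|^8)$ rectangles on each of which $\lambda_{\xi,\eta}(s)$ is constant.

For each pair $j = (\nu, \nu')$, let $L_j \times R_j$ be the product given by Lemma \ref{product}. Let $L_j(\xi)$ and $R_j(\eta)$ consist of the elements which supply the letters $x_\xi$ and $y_\eta$. Then
\begin{equation}\label{four}
\sum_j |L_j(\xi)| \cdot |R_j(\eta)| = 4.
\end{equation}
Let $J$ be the set of those $j$ which contribute to this sum, and list the elements of each $L_j(\xi)$, $j \in J$, in increasing order. The \emph{left pattern} records
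\begin{itemize}
\item the lengths of these lists,
\item how any two listed elements with the same $\nu$ compare in $L(\nu)$, and
\item how the images of any two listed elements with the same $\nu'$ compare in $L(\nu')$,
\end{itemize}
where equality is a possible outcome of a comparison. The \emph{right pattern} is defined in the same way.

Because the orders on monomials are lexicographic, $J$ and the two patterns determine $\lambda_{\xi,\eta}(s)$. There are at most $|\Delta|^8$ possibilities for $J$, and boundedly many patterns for each. Suppose that $(\xi,\eta)$ and $(\xi',\eta')$ have the same $J$ and the same patterns. Then the indices in $J$ already contribute $4$ to the sum \eqref{four} for $(\xi,\eta')$, so no other index contributes, and $(\xi,\eta')$ has the same $J$ and patterns too. Thus each choice of these data defines a rectangle, proving the claim.

Intersecting the partitions for the steps of $\Delta$ gives a partition into $O(|\Delta|^{8k})$ rectangles. By Lemma \ref{theta}(2), $\Theta_\Delta$ is constant on each of them, and the indicator of a rectangle has rank at most one.
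\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take the diagram $D_n$ of Proposition \ref{highrank}, and a $k$-derivation of it with cells $\Delta_i$ and size $N$. Rank is subadditive, so Lemma \ref{theta}(1) and Proposition \ref{lowrank} give
\[
2^{n-1} \leq \sum_i O(|\Delta_i|^{8k}) = O(N^{8k}). \qedhere
\]
\end{proof}

\section{The symmetric and braided cases}\label{sym}

We now assume that $\pi$ is not trivial. A derivation may then reorder the variables, so there is no fixed division into left and right. We will take our invariant from the multiplicative structure instead.

Choose $g$ such that $\pi(g)$ reverses the order of some pair of inputs. Composing $g$ with $e_1$ in those two places and $e_0$ elsewhere gives an element $a \in G(2)$ with $\pi(a) = (12)$. We fix a ring $K$, an integer $m \geq 1$, a homomorphism $w$ from $G(m)$ to the additive group of $K$, and an element $b \in G(m)$ with $w(b) \neq 0$, as follows.
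\begin{itemize}
\item For Theorem \ref{main}(2), we take $K = \Z$ and the homomorphism given by the hypothesis.
\item For Theorem \ref{main}(3), we take $K = \F_2$, $m = 2$, $w$ the parity of the underlying permutation, and $b = a$.
\end{itemize}

Let $n \geq 2$, let $P = \{1, \ldots, n\}^2$, and let $\Omega = \{0,1\}^P$ be the set of $n \times n$ matrices of zeros and ones. Put
\[
U = u^{\otimes m}, \qquad V = v^{\otimes m}, \qquad X = \bigotimes_{p \in P} (x_{p,0} \oplus x_{p,1}), \qquad E = (U \otimes V) \otimes X,
\]
where the factors of $X$ are listed row by row. An expression $F$ joined to $E$ has exactly one monomial $t_F(\omega)$ for each $\omega \in \Omega$. Its word consists of the letters $x_{p,\omega(p)}$, together with $m$ copies each of $u$ and $v$, in some order. We use this to identify the monomials of $F$ with $\Omega$. Every step respects the identification.

For an arrow $g$ out of a word $a_1 \cdots a_r$, define
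\[
\partial_u g = \mu(g; f_1, \ldots, f_r), \qquad f_i = \begin{cases} e_1 & \text{if } a_i = u, \\ e_0 & \text{otherwise.} \end{cases}
\]
For braids, this deletes the strands not labelled $u$. Equation \eqref{aop} shows that $\partial_u$ preserves composition of arrows. Define $\partial_v$ in the same way. If a path acts on the word of the monomial $\omega$ by the arrow $g$, we give it the label
\[
\lambda_\omega = \big( w(\partial_u g), \, w(\partial_v g) \big) \in K^2.
\]
This is a labelling. We apply Lemma \ref{theta} to the Heisenberg extension $K \to K^3 \to K^2$, whose multiplication is $(h,i,j)(h',i',j') = (h+h', i+i', j+j'+hi')$.

We begin with the diagrams. Call a subset of $\Omega$ \emph{row-recognizable} if it is accepted by a deterministic automaton with four states which reads the entries row by row, with transitions that may depend on the position. Define \emph{column-recognizable} subsets similarly.

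\begin{lem}\label{split}
If $\m{R} \subseteq \Omega$ is row-recognizable or column-recognizable, then there is a path $X \to X' \oplus X''$ of size $n^{O(1)}$ under which the monomials of $X'$ correspond to the elements of $\m{R}$.
\end{lem}
\begin{proof}
In the column case, first rearrange the factors of $X$ by the transposition permutation $\tau_{n,n}$ of \cite[Section 4]{cg1}. This takes polynomially many rebracketings and interchanges of adjacent factors. Each interchange is a substitution instance of a fixed path with value $a$. We may therefore assume that the factors are in the order in which they are read. Rebracket them by repeated halving.

Let $M$ be the monoid of self-maps of the set of states. For each interval $I$ produced by the halving and each $h \in M$, we construct an expression $X_{I,h}$ whose monomials correspond to those elements of $\{0,1\}^I$ which induce the map $h$. If $I = \{p\}$, this is the sum of the appropriate variables $x_{p,\varepsilon}$, or $0$ if there are none. If $I$ has first half $I'$ and second half $I''$, put
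\[
X_{I,h} = \bigoplus_{h''h' = h} X_{I',h'} \otimes X_{I'',h''}.
\]
There is a path
\[
\Big( \bigoplus_{h'} X_{I',h'} \Big) \otimes \Big( \bigoplus_{h''} X_{I'',h''} \Big) \longrightarrow \bigoplus_h X_{I,h}
\]
with a bounded number of steps, along which the size grows by at most a bounded factor. Apply these paths from the leaves upwards. There are $O(n^2)$ intervals and the halving has depth $O(\log n)$, so the total size is polynomial. Finally collect into $X'$ those summands $X_{P,h}$ for which $h$ takes the initial state to an accepting one, and collect the others into $X''$.
\end{proof}

\begin{prop}\label{hard}
Let $\m{R}$ be row-recognizable and $\m{C}$ column-recognizable. There is a commutative diagram $D(\m{R},\m{C})$ based at $E$, of size $n^{O(1)}$, such that
\[
\Theta_{D(\m{R},\m{C})} = w(b)^2 \cdot 1_{\m{R} \cap \m{C}}.
\]
\end{prop}
\begin{proof}
Lemma \ref{split} for $\m{R}$, followed by one distributivity step, gives a path
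\[
E \longrightarrow \big( (U \otimes V) \otimes X' \big) \oplus \big( (U \otimes V) \otimes X'' \big).
\]
Define a closed path $\alpha$ by following this path, applying a fixed path with value $b$ to the first copy of $U$, and returning by the same route. The outward path acts on each word by an arrow of the form $e_{2m} + h$, and this commutes with $b + e_m + e_{n^2}$. So $\alpha$ acts by $b + e_m + e_{n^2}$ if $\omega \in \m{R}$, and by the identity otherwise.

Using $\m{C}$ and $V$ in the same way, we get a closed path $\beta$ which acts by $e_m + b + e_{n^2}$ if $\omega \in \m{C}$, and by the identity otherwise. These arrows commute, so $D(\m{R},\m{C}) = \alpha\beta\alpha^{-1}\beta^{-1}$ is commutative. Since $G(0)$ is trivial, we have
\[
\lambda_\omega(\alpha) = \big( w(b) 1_{\m{R}}(\omega), 0 \big), \qquad \lambda_\omega(\beta) = \big( 0, w(b) 1_{\m{C}}(\omega) \big).
\]
The formula now follows from Lemma \ref{theta}(3).
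\end{proof}

The sets $\m{R}$ and $\m{C}$ are visible in two different expressions, which are far apart along the diagram. We show next that the invariant of a cell can be read from a single expression.

\begin{Defi}
A \emph{cylinder} in $F$ is the set of monomials which contain all the nodes in one given set and none of the nodes in another.
\end{Defi}

A monomial contains a node $\nu$ if and only if, at every $\oplus$-node strictly above $\nu$, it avoids the child which does not lead to $\nu$. Every cylinder $Z$ can therefore be defined by avoidance alone. Replacing the subexpressions to be avoided by $0$, we obtain an expression $F_Z$ with $|F_Z| \leq |F|$ whose monomials are exactly the members of $Z$.

\begin{lem}\label{pullback}
Let $s \colon F \to F'$ be a step and $\nu'$ a node of $F'$. There is a set of at most two nodes of $F$ such that the condition $\nu' \in \phi_s(t)$ depends only on which of them lie in $t$.
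\end{lem}
\begin{proof}
The root of the new subexpression, and each node outside it, corresponds to a single node of $F$, and we use that node. The same holds for a node in an argument of the rule, with three exceptions.
\begin{itemize}
\item In a forward distributivity step, a node in a copy of $A$ lies in $\phi_s(t)$ when $t$ contains both the original node and the root of the summand, $B$ or $C$, by which that copy is multiplied.
\item In an inverse distributivity step, a node of $A$ lies in $\phi_s(t)$ when $t$ contains either of its two originals.
\item In the inverse of $0 \otimes A \to 0$ or of $A \otimes 0 \to 0$, no node of $A$ lies in any monomial.
\end{itemize}
It remains to consider the non-root nodes displayed in the rules of Definition \ref{steps}. A displayed $\oplus$-node is detected by the roots of its two arguments. The two $\otimes$-nodes created by a forward distributivity step are detected by the roots of $B$ and $C$. A leaf $0$ lies in no monomial. Any other displayed node lies in $\phi_s(t)$ exactly when the root of the replaced subexpression lies in $t$.
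\end{proof}

\begin{prop}\label{cylinders}
Let $\Delta$ be a $k$-cell based at $F$. Then $\Theta_\Delta$ is a $K$-linear combination of the indicator functions of $O(|\Delta|^{2mk})$ cylinders in $F$. When $K = \Z$, the coefficients are $O(1)$.
\end{prop}
\begin{proof}
Call a leaf \emph{marked} if it is labelled $u$ or $v$. Every monomial has exactly $2m$ marked leaves. By operad associativity, $\partial_u$ takes the arrow \eqref{cable} to an arrow of the same form in which $i, k_1, \ldots, k_r, j$ count only the letters $u$. If all these $k_l$ vanish then the result is the identity, because $G(0)$ is trivial. The same holds for $\partial_v$. It follows that the label of a forward step at $\omega$ is determined by the step and the marked leaves of the monomial $\omega$ in its source. Since $S$ is finite, it also follows that the labels of all steps lie in one finite set, independent of $n$. By Lemma \ref{theta}(2), the values of $\Theta_\Delta$ lie in a finite set independent of $n$ and $\Delta$.

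Let $F = F_0, F_1, \ldots, F_{\ell-1}$ be the expressions along $\Delta$, so that $\ell \leq k$. Partition $\Omega$ according to the marked leaves of $t_{F_0}(\omega), \ldots, t_{F_{\ell-1}}(\omega)$. There are at most $|\Delta|^{2mk}$ classes, and $\Theta_\Delta$ is constant on each of them.

Each class is defined by requiring at most $2mk$ specified leaves to lie in the monomials $t_{F_i}(\omega)$. Applying Lemma \ref{pullback} at most $k$ times to each of these leaves, we find a set of at most $2mk \cdot 2^k$ nodes of $F$ whose intersection with $t_F(\omega)$ decides whether $\omega$ is in the class. The class is therefore a disjoint union of boundedly many cylinders in $F$.
\end{proof}

An arithmetic formula is \emph{multilinear} if each of its subformulas computes a polynomial of degree at most one in every variable. We use the following theorem of Raz \cite{raz}.

\begin{thm}\label{razthm}
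Over any field, every multilinear formula for the permanent of an $n \times n$ matrix has size $n^{\Omega(\log n)}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Here $K = \F_2$ and $m = 2$. Let $\m{R}$ be the set of matrices with exactly one $1$ in each row. It is row-recognizable: the automaton remembers whether it has seen a $1$ in the current row, and has a further state for failure. Let $\m{C}$ be the corresponding set for columns, and put $D_n = D(\m{R},\m{C})$. Then $\Theta_{D_n}$ is the indicator of the set of permutation matrices.

To a function $f \colon \Omega \to \F_2$, associate the polynomial
\[
[f] = \sum_{\omega} f(\omega) \prod_{\omega(p) = 1} x_{p,1}.
\]
This is linear in $f$, and $[\Theta_{D_n}]$ is the permanent.

Let $Z$ be a cylinder in $F$. In $F_Z$, replace by $0$ every maximal subexpression whose root lies in no monomial; this does not change the monomials. Read the result as an arithmetic formula over $\F_2$, setting $u$, $v$ and all the $x_{p,0}$ equal to $1$. It computes $[1_Z]$. Every node other than a leaf $0$ lies in some monomial, so every monomial of the subexpression at that node extends to a monomial of $F$, and hence repeats no variable $x_{p,1}$. Thus the formula is multilinear, and it has size at most $|F|$.

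Now suppose that $D_n$ has a $k$-derivation with cells $\Delta_i$ and size $N$. By Lemma \ref{theta}(1) and Proposition \ref{cylinders}, adding the formulas just constructed gives a multilinear formula for the permanent of size
\[
\sum_i O(|\Delta_i|^{4k+1}) = O(N^{4k+1}).
\]
Theorem \ref{razthm} completes the proof.
\end{proof}

When $K = \Z$ we can use the bound on the coefficients, and so estimate correlations. Regard $P$ as the vertex set of the $n \times n$ grid. Let $q_{\mathrm{h}}(\omega) \in \F_2$ be the sum of $\omega(p)\omega(p')$ over the horizontal edges $\{p,p'\}$, and let $q_{\mathrm{v}}(\omega)$ be the same sum over the vertical edges. Put $\psi = (-1)^{q_{\mathrm{h}} + q_{\mathrm{v}}}$, and write $\mathbb{E}$ for averages.

\begin{lem}\label{disc}
For every cylinder $Z$ in $F$, we have $|\mathbb{E}(1_Z \psi)| \leq |F| \cdot 2^{-n/96}$.
\end{lem}
\begin{proof}
Call $I \subseteq P$ \emph{balanced} if $n^2/3 \leq |I| \leq 2n^2/3$. A \emph{balanced rectangle} is the product of a subset of $\{0,1\}^I$ and a subset of $\{0,1\}^{P \setminus I}$, for some balanced $I$. We first show that $Z$ is a disjoint union of at most $|F|$ balanced rectangles.

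Suppose that $Z$ contains a monomial $t$. For a node $\nu$ of $t$, let $I(\nu)$ be the set of $p$ such that $t$ has a leaf $x_{p,0}$ or $x_{p,1}$ at or below $\nu$. Descend through $t$ from the root, at each $\otimes$-node choosing a child for which $|I(\nu)|$ is largest. The first node $\nu$ with $|I(\nu)| \leq 2n^2/3$ has $I(\nu)$ balanced. A monomial of $F_Z$ containing $\nu$ consists of two independent choices, one below $\nu$ and one elsewhere. Every combination of choices uses each $p$ exactly once, so the first always uses the positions in $I(\nu)$ and the second uses the others. These monomials therefore form a balanced rectangle. The rest of $Z$ is a cylinder avoiding $\nu$, and we repeat the argument. No node is chosen twice.

Now fix a balanced set $I$. At least $n/3$ edges of the grid join $I$ to its complement. This is clear if at least $n/3$ rows meet both sets. Otherwise those rows contain fewer than $n^2/3$ points, so some row lies in $I$ and another lies in its complement, and then every column contains such an edge.

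Let $Q$ be the $I \times (P \setminus I)$ adjacency matrix over $\F_2$, and let $d$ be its rank. Each row and each column of $Q$ has at most four nonzero entries. Some $d$ columns span the column space, so there are at most $4d$ nonzero rows and at most $16d$ nonzero entries. Hence $d \geq n/48$.

Write $\omega = (\xi, \eta)$ according to this partition of $P$. The product of $\psi$ with the indicator of a rectangle has the form $f(\xi) f'(\eta) (-1)^{\xi^{T} Q \eta}$, where $|f|, |f'| \leq 1$. By the Cauchy--Schwarz inequality, the square of its average is at most
\[
\mathbb{E}_\xi \Big( \mathbb{E}_\eta f'(\eta) (-1)^{\xi^{T} Q \eta} \Big)^2 = \mathbb{E}_{\eta,\eta'} \, f'(\eta) f'(\eta') \, 1_{Q\eta = Q\eta'} \leq 2^{-d}.
\]
So each balanced rectangle contributes at most $2^{-n/96}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\m{R} = \{ q_{\mathrm{h}} = 0 \}$ and $\m{C} = \{ q_{\mathrm{v}} = 0 \}$. These are row- and column-recognizable, by an automaton which remembers the previous entry and the running sum. Put $D_n = D(\m{R},\m{C})$.

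The set $\m{R} \cap \m{C}$ is the support of $(1 + q_{\mathrm{h}})(1 + q_{\mathrm{v}})$, a polynomial of degree at most $4$ over $\F_2$ which does not vanish at $0$. A nonzero Boolean function of degree at most $d$ is nonzero on at least a fraction $2^{-d}$ of its inputs, by induction on the number of variables. Since $\psi = 1$ on $\m{R} \cap \m{C}$, Proposition \ref{hard} gives $\mathbb{E}(\Theta_{D_n}\psi) \geq 1/16$.

If $D_n$ has a $k$-derivation with cells $\Delta_i$ and size $N$, then Lemma \ref{theta}(1), Proposition \ref{cylinders} and Lemma \ref{disc} give
\[
\frac{1}{16} \leq \sum_i |\mathbb{E}(\Theta_{\Delta_i}\psi)| = O\big( N^{2mk+1} \, 2^{-n/96} \big).
\]
The bound follows.
\end{proof}

The last argument applies to symmetric bimonoidal categories as soon as diagrams may contain morphisms other than structure maps.

\begin{cor}\label{autos}
Adjoin to the language of symmetric bimonoidal categories two invertible arrows $\theta_u \colon u \to u$ and $\theta_v \colon v \to v$. There are diagrams of size $n^{O(1)}$ which commute in every tight symmetric bimonoidal category, for all choices of the objects and of $\theta_u, \theta_v$, but all of whose derivations from the axioms, naturality and functoriality have size $2^{\Omega(n)}$.
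\end{cor}
\begin{proof}
Let $G(r) = \Z^r \rtimes \Sigma_r$ be the group of permutations with an integer attached to each strand. These groups form an action operad, in which substituting into a strand adds its integer to each of the substituted strands. It is generated by the transposition $a$ and the generator $b$ of $G(1) = \Z$. Apply the proof of Theorem \ref{main}(2) with $m = 1$ and $w$ the identity.

The resulting diagram uses $b$ only at leaves labelled $u$ or $v$, where we read it as $\theta_u$ or $\theta_v$. By naturality and Remark \ref{coherence}, the paths $\alpha$ and $\beta$ act diagonally when $E$ is multiplied out. On each summand, $\alpha$ is $\theta_u \otimes 1 \otimes 1$ or the identity, and $\beta$ is $1 \otimes \theta_v \otimes 1$ or the identity. So the diagram commutes in every tight symmetric bimonoidal category. A derivation of the kind in the statement is in particular a $k$-derivation for this action operad, for a fixed $k$.
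\end{proof}

\begin{rem}
We leave three questions open. The first is whether Theorem \ref{main}(3) can be made exponential for the symmetric groups; any improvement of Theorem \ref{razthm} over $\F_2$ transfers through our proof. The second is whether there are polynomial derivations in the setting of Laplaza's first theorem \cite{lap1}, where neither summands nor letters within a summand are repeated. Our diagrams repeat either the summand $z$ or, for the symmetric and braid groups, the letters $u$ and $v$. The third is whether the bounds survive in the stronger calculus where a diagram, once derived, may be reused in other contexts at no further cost.
\end{rem}

\end{document}
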